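\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,framed}
\usepackage[letterpaper,margin=1in]{geometry}
\newcommand{\accept}{\mathbf{A}}
\newcommand{\reject}{\mathbf{R}}
\newcommand{\dials}{\mathcal{D}}
\newcommand{\net}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{Aggregation of Contingent Preferences with Many States:\\ Can We Tell When It Is Possible?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Can We Tell When Aggregation Is Possible?}
\institute{}
\maketitle

\begin{abstract}
A large electorate chooses between two alternatives. Preferences depend on a hidden world state, voters see private signals, and any group may deviate together. For two states and two antagonistic types, Deng, Tao, and Wang found a sharp threshold on the majority proportion above which a mechanism reaches the informed majority decision in strong equilibrium. They left open a characterization for more states and general utilities.

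We prove that no effective characterization exists: with nine types of voters, it is undecidable whether any anonymous mechanism reaches the informed majority decision in symmetric strong equilibrium. The result does not rest on ties or boundary cases. With $181$ types, no algorithm distinguishes electorates in which a $51\%$ majority suffices from those in which a $66\%$ majority does not. Moreover, when aggregation is possible, the number of voters it requires has no computable bound. The obstruction is topological: a mechanism exists exactly when a given loop in a finite complex can be contracted.

For two types with full-support signals, we give the characterization. It is a minimax formula for the sharp threshold, valid for any finite sets of states and signals and for arbitrary utilities.
\end{abstract}

\section{Introduction}

Suppose a town must decide whether to enlarge its harbor. The project may bring freight, tourists, pollution, or nothing at all, and each resident has only a noisy impression of which it will be. The homeowners form a majority, and the town would like to do whatever they would choose if they knew the consequences. The fishers, shopkeepers, and dock workers each agree with the homeowners about some consequences and disagree about others.

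The town can ask everybody for their impressions, but the smaller groups can lie, and they can lie together. A joint lie may help the fishers in one scenario and hurt them in another, while doing the reverse for the shopkeepers. It will be told if it serves all of its tellers on average. A good procedure must learn enough to decide correctly and must also make every joint lie unattractive to someone whose participation is needed.

Deng, Tao, and Wang~\cite{DTW} solved the basic case, with two world states, two signals, and two types of voters who disagree in both states. If the signal distributions in the two states are at total variation distance $\Delta$, a suitable mechanism works once the majority proportion exceeds $1/(1+\Delta)$. For symmetric signals, they showed that no anonymous mechanism works otherwise. Their paper ends by asking for a general characterization with two alternatives, more than two states, and general utilities. This is the problem we study.
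\begin{center}
\textbf{Given the voters' preferences and information, can we tell whether\\ the informed majority decision can be reached in the presence of coalitions?}
\end{center}

\subsection{Our Contribution}

We keep the framework of~\cite{DTW}: two alternatives, conditionally i.i.d.\ signals, fixed group sizes, anonymous mechanisms, and symmetric approximate strong Bayes Nash equilibria.

\paragraph{\textbf{Two Types: A Formula.}}
With one minority type and full-support signals, a sharp threshold always exists (Theorem~\ref{thm:two}). It compares the confusion that the minority can create with the payoff that it already receives from the informed majority decision. For antagonistic types, the threshold is $1/(1+\Delta)$, where $\Delta$ is now the least distance between two states that call for different decisions.

\paragraph{\textbf{Nine Types: No Algorithm.}}
Our main result (Theorem~\ref{thm:main}) is that the general question is undecidable. The two cases that cannot be told apart are far from each other. In one, truthful reporting is an equilibrium that selects the right decision, both up to exponentially small terms. In the other, every mechanism fails by an explicit constant, whatever the number of voters. This holds on a whole interval of majority proportions and survives small changes in the minority's utilities. It follows that the threshold cannot be approximated, that impossibility has no general system of finite certificates, and that the required crowd size outgrows every computable function.

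\subsection{Related Work}

Strategic versions of the Condorcet Jury Theorem begin with Austen-Smith and Banks~\cite{AB} and Feddersen and Pesendorfer~\cite{FP}. Bhattacharya~\cite{Bha} and Barelli, Bhattacharya, and Siga~\cite{BBS} give conditions on preferences and on information under which voting aggregates information when only individuals deviate.

\paragraph{\textbf{Coalitional Voters.}}
Schoenebeck and Tao~\cite{ST} and Han et al.~\cite{Han23} reach the informed majority decision in strong equilibrium when the contingent voters have aligned preferences. Han et al.~\cite{Han25} analyze the majority vote with two antagonistic types, two states, and coalitions of bounded size. The closest work is~\cite{DTW}. We borrow from it the idea of a minority that impersonates the majority, as well as the argument of Lemma~\ref{lem:majority}.

\paragraph{\textbf{Topology and Computation.}}
Gafni and Koutsoupias~\cite{GK} and Herlihy and Rajsbaum~\cite{HR} used loop contractibility to prove that the solvability of distributed tasks is undecidable. We start from the same problem, and the division of the loop into three arcs follows their loop agreement tasks. In topological social choice~\cite{Chi,Wei}, contractibility governs the existence of aggregation rules that are assumed to be continuous on a given space of preferences. Our model is finite and assumes no continuity. The complex is encoded in the utilities, and continuity comes from mixed strategies. The complexity of mechanism design for a fixed number of agents was studied by Conitzer and Sandholm~\cite{CS}. Finally, the minimax argument in Section~\ref{sec:two} parallels those used for adversarial classification by Pydi and Jog~\cite{PJ}.

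\section{Model}

The alternatives are accept ($\accept$) and reject ($\reject$). An \emph{electorate} consists of:
\begin{itemize}
\item a finite set $\Omega$ of world states, with a positive prior $\mu$;
\item a finite set $S$ of signals, with a distribution $P_\omega$ on $S$ for each state $\omega$;
\item types $0,1,\dots,k$, with utilities $v_t:\Omega\times\{\accept,\reject\}\to\mathbb{N}$ satisfying $v_t(\omega,\accept)\ne v_t(\omega,\reject)$ for all $\omega$.
\end{itemize}
Fix a \emph{majority proportion} $\alpha\in(\frac12,1)$ and write $\beta=1-\alpha$. Among $n$ voters, $\lfloor\alpha n\rfloor$ have the \emph{majority type} $0$. The others form the \emph{minority} and are divided as evenly as possible among types $1,\dots,k$. In state $\omega$, the voters' signals are independent draws from $P_\omega$.

The \emph{stake} of type $t$ in state $\omega$ is $w_t(\omega)=\mu(\omega)\,(v_t(\omega,\accept)-v_t(\omega,\reject))$. If the probabilities of acceptance in the various states change from $(p_\omega)$ to $(p'_\omega)$, a voter of type $t$ gains
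\[
\sum_{\omega}w_t(\omega)\,(p'_\omega-p_\omega)
\]
in ex-ante utility. With a uniform prior, any nonzero rational stakes can be realized up to a common positive integer factor. We may therefore specify stakes in place of utilities.

We write $\delta_s$ for the point mass at $s$, $|y|$ for the $\ell_1$ norm, and $\|x\|$ for the $\ell_\infty$ norm. The notation $\dist$ refers to the $\ell_\infty$ norm.

\subsection{Mechanism, Strategy, and Equilibrium}

A \emph{mechanism} collects one report from each voter and returns a lottery over $\{\accept,\reject\}$. Its report space is arbitrary, and it may depend on the electorate, on $\alpha$, and on $n$. All mechanisms are \emph{anonymous}: permuting the reports does not change the lottery. A \emph{strategy} maps signals to distributions over reports, and voters randomize independently. A profile is \emph{symmetric} if all voters of each type $t$ use the same strategy $\sigma_t$. Deviations need not be symmetric.

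\begin{definition}[\cite{ST,Han23,DTW}]
A profile is an \emph{$\epsilon$-strong Bayes Nash equilibrium} if no set of voters can change their strategies so that none of them loses and at least one gains more than $\epsilon$.
\end{definition}

\subsection{Objective}

The \emph{informed majority decision} in state $\omega$ is the alternative that type $0$ prefers there. Put $f(\omega)=1$ if it is $\accept$ and $f(\omega)=0$ otherwise. The \emph{error} of a profile is $\max_\omega|p_\omega-f(\omega)|$.

\begin{definition}
An \emph{$\epsilon$-solution} is a mechanism together with a symmetric $\epsilon$-strong Bayes Nash equilibrium whose error is at most $\epsilon$. The informed majority decision is \emph{attainable at $\alpha$} if there are $\epsilon_n$-solutions for $n$ voters with $\epsilon_n\to0$.
\end{definition}

In proving attainability, it suffices to consider coalitions inside the minority.

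\begin{lemma}\label{lem:majority}
Suppose a profile has error $\epsilon$ and a deviation does not hurt some voter of type $0$. Then every voter gains $O(\epsilon)$, where the constant depends only on the stakes.
\end{lemma}
\begin{proof}
The utility of type $0$ is a constant minus $\sum_\omega|w_0(\omega)|\,|p_\omega-f(\omega)|$. This sum is $O(\epsilon)$ before the deviation and does not increase. All its weights are positive, so $|p'_\omega-p_\omega|=O(\epsilon)$ in every state. \qed
\end{proof}

\subsection{Counting Mechanisms}\label{sec:counting}

Our positive results use mechanisms of one simple form. Each voter reports a type and a signal. Let $y_s$ be the fraction of all $n$ voters who report type $0$ and signal $s$. The \emph{counting mechanism with rule $g$} accepts with probability $g(y)$.

Suppose the majority is truthful. Let $K(s,s')$ be the probability, averaged over the minority, that a voter with signal $s$ reports type $0$ and signal $s'$. Let $\lambda_s=\sum_{s'}K(s,s')\le1$ be the \emph{impersonation rate} at $s$. Truthful reporting has $K=0$. Up to $O(1/n)$, the expected value of $y$ in state $\omega$ is
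\begin{equation}\label{eq:mean}
y^\omega=\alpha P_\omega+\beta P_\omega K .
\end{equation}
Define the \emph{excess} $\ex(y)=|y|-\alpha$. Then
\begin{equation}\label{eq:excess}
\ex(y^\omega)=|y^\omega-\alpha P_\omega|=\beta\sum_s P_\omega(s)\lambda_s .
\end{equation}
By Hoeffding's inequality, $y$ lies within any fixed distance of $y^\omega$ with probability $1-e^{-\Omega(n)}$, uniformly over deviations. Thus, if $g$ is continuous near the compact set of all vectors~\eqref{eq:mean}, the acceptance probability is $g(y^\omega)+o(1)$, uniformly over deviations. The remainder is $e^{-\Omega(n)}$ when $g$ is constant on a ball of fixed radius around $y^\omega$.

\begin{remark}
The designer does not need to know the electorate. As with the threshold elicited in~\cite{DTW}, voters can report the rule $g$ itself, and the mechanism can apply the rule named by more than half of them. A coalition inside the minority cannot change that rule, and Lemma~\ref{lem:majority} covers all other coalitions.
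\end{remark}

\section{A Sharp Threshold for Two Types}\label{sec:two}

In this section $k=1$, there are at least two states, and the distributions $P_\omega$ are distinct and have full support. Let $\Omega_\accept$ and $\Omega_\reject$ be the sets of states in which the minority prefers $\accept$ and $\reject$. Let $U$ be the sum of $|w_1(\omega)|$ over the states in which the two types agree. This is the minority's payoff from the informed majority decision, measured from its worst possible payoff.

For a stochastic matrix $K$ on $S$, put $q_\omega(K)=\alpha P_\omega+(1-\alpha)P_\omega K$. For a probability measure $\rho$ on such matrices, define two measures on the set of distributions over $S$:
\[
\nu_\accept=\sum_{\omega\in\Omega_\accept}|w_1(\omega)|\,\mathrm{Law}_\rho(q_\omega(K)),\qquad
\nu_\reject=\sum_{\omega\in\Omega_\reject}|w_1(\omega)|\,\mathrm{Law}_\rho(q_\omega(K)).
\]
Let $V(\alpha)$ be the supremum over $\rho$ of their \emph{overlap}, the total mass of $\nu_\accept\wedge\nu_\reject$. The matrices $\alpha I+(1-\alpha)K$ are exactly the stochastic matrices with all diagonal entries at least $\alpha$. Hence $V$ is nonincreasing. Also $V(1)=0$.

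\begin{theorem}\label{thm:two}
Let $\theta^*=\inf\{\alpha\in(\frac12,1]:V(\alpha)\le U\}$. The informed majority decision is attainable at every $\alpha>\theta^*$ and at no $\alpha<\theta^*$.
\end{theorem}

For a function $g$ from distributions over $S$ to $[0,1]$, let
\[
\Phi(g,K)=\sum_{\omega\in\Omega_\accept}|w_1(\omega)|\,g(q_\omega(K))+\sum_{\omega\in\Omega_\reject}|w_1(\omega)|\,\bigl(1-g(q_\omega(K))\bigr).
\]
This is the minority's payoff when state $\omega$ leads to acceptance with probability $g(q_\omega(K))$. For fixed $\rho$, the minimum of $\int\Phi(g,K)\,d\rho$ over Borel functions $g$ is the overlap, and it is attained by the indicator of the set where $\nu_\accept$ has smaller density than $\nu_\reject$. Continuous functions give the same infimum, by approximation in $L^1(\nu_\accept+\nu_\reject)$.

\subsection{Analysis for $\alpha>\theta^*$}

The integral $\int\Phi(g,K)\,d\rho$ is affine and continuous in each of $g$ and $\rho$, where $g$ ranges over continuous functions and $\rho$ over a weakly compact convex set. By Sion's minimax theorem~\cite{Sion}, $\inf_g\max_K\Phi(g,K)=V(\alpha)\le U$. So for any $\eta>0$ there is a continuous $g_0$ with $\Phi(g_0,K)\le U+\eta$ for all $K$.

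We use $g_0$ as a punishment and phase it in slowly. Choose $x_1>0$ so that the closed $\ell_1$ balls of radius $x_1$ around the points $\alpha P_\omega$ are disjoint. Let $\hat f$ be a continuous $[0,1]$-valued function equal to $f(\omega)$ on the ball of $\omega$. Put $m=\min_{\omega,s}P_\omega(s)$. For $x>0$, let $\psi(x)$ be $1+\eta\log(x/x_1)/\log(1/m)$ clipped to $[0,1]$, and put $\psi(x)=0$ for $x\le0$. Fix a signal $s_0$ and use the rule
\[
g(y)=\bigl(1-\psi(\ex(y))\bigr)\,\hat f(y)+\psi(\ex(y))\,g_0\bigl(y+(1-|y|)\delta_{s_0}\bigr).
\]
It equals $f(\omega)$ near $\alpha P_\omega$, so the error of truthful reporting tends to $0$.

Consider a deviation $K$ of the minority. Complete it to a stochastic matrix $\bar K$ by sending the missing mass of each row to $s_0$, and write $\psi_\omega=\psi(\ex(y^\omega))$. If $\psi_\omega<1$, then $y^\omega$ lies in the ball of $\omega$ by~\eqref{eq:excess}. Hence in every state
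\[
g(y^\omega)=(1-\psi_\omega)f(\omega)+\psi_\omega\, g_0(q_\omega(\bar K)).
\]
By~\eqref{eq:excess}, all excesses lie between $m\beta\max_s\lambda_s$ and $\beta\max_s\lambda_s$. The numbers $\psi_\omega$ therefore differ from one another by at most $\eta$. If $\bar\psi$ is any one of them, the minority's payoff is at most
\[
(1-\bar\psi)U+\bar\psi\,(U+\eta)+\eta\sum_\omega|w_1(\omega)|+o(1)=U+O(\eta)+o(1).
\]
Letting $\eta$ tend to $0$ slowly with $n$ and applying Lemma~\ref{lem:majority} proves attainability.

\subsection{Negative Result for $\alpha<\theta^*$}

Choose $\alpha'\in(\alpha,\theta^*)$ and a measure $\rho$ whose overlap at $\alpha'$ exceeds $U$. Suppose there are $\epsilon_n$-solutions with $\epsilon_n\to0$, so that the minority's equilibrium payoff is $U+o(1)$. Let $g_n(q)$ be the acceptance probability when each of the $n$ voters independently draws $s$ from $q$ and plays $\sigma_0(s)$.

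Draw $K\sim\rho$ and, independently, $N\sim\mathrm{Bin}(n,1-\alpha')$. With probability $1-o(1)$ the minority has at least $N$ members. In that case, let $N$ of them pass their signals through $K$, let the others keep their signals, and let all of them play $\sigma_0$ on the result. By anonymity, the acceptance probability in state $\omega$, averaged over $N$, is $g_n(\alpha'P_\omega+(1-\alpha')P_\omega K)+o(1)$. The minority's average payoff is thus at least the overlap minus $o(1)$. Some fixed pair $(K,N)$ does as well as the average, and it gives every minority voter a gain bounded away from $0$. This contradiction completes the proof of Theorem~\ref{thm:two}. \qed

\begin{example}[Antagonistic Types]
Suppose the types disagree in every state and $f$ is not constant. Then $U=0$. The overlap can be positive exactly when some distribution dominates both $\alpha P_\omega$ and $\alpha P_{\omega'}$ for states with $f(\omega)\ne f(\omega')$. This happens exactly when $\alpha(1+\frac12|P_\omega-P_{\omega'}|)\le1$. Hence $\theta^*=1/(1+\Delta)$, where $\Delta$ is the least total variation distance between two such states. With two states this is the threshold of~\cite{DTW}, and the impossibility below it no longer needs symmetric signals. \qed
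\end{example}

\section{Undecidability for Nine Types}\label{sec:main}

A \emph{loop instance} $(X,C)$ is a finite simplicial complex $X$ of dimension at most two, together with a simple cycle $C$ of edges. It is \emph{positive} if $C$ is null-homotopic in $X$.

No algorithm decides whether a loop instance is positive. This is a standard consequence of the theorem of Novikov and Boone~\cite{Nov,Boo} that the word problem for finitely presented groups is undecidable. Given a presentation and a word $w$, add a generator $t$ and the relation $t=w$, triangulate the presentation complex, and let $C$ be the loop of $t$. Then $C$ is null-homotopic exactly when $w=1$.

\begin{theorem}\label{thm:main}
Let $(k,\alpha_1,\alpha_2)$ be $(8,\,0.59,\,0.61)$ or $(180,\,0.51,\,0.66)$. There is an algorithm that turns a loop instance into an electorate with $k$ minority types and a rational number $\epsilon_0>0$, with the following properties.
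\begin{itemize}
\item If the instance is positive, then the informed majority decision is attainable at every $\alpha\in[\alpha_1,1)$. In fact, truthful reporting in a counting mechanism is an $e^{-\Omega(n)}$-solution.
\item If the instance is not positive, then there is no $\epsilon_0$-solution for any $\alpha\in(\frac12,\alpha_2]$ and any number of voters.
\end{itemize}
\end{theorem}

The idea is to give the minority a two-parameter family of lies. Any mechanism responds with a continuous map from the square to the space of acceptance probabilities. We choose the stakes so that the minority types can agree on a deviation whenever this map strays from a copy of $X$, or its boundary strays from $C$. A stable mechanism must therefore fill the loop with a disc.

Section~\ref{sec:target} describes the set in which the map must stay, and Section~\ref{sec:electorate} builds the electorate. Sections~\ref{sec:no} and~\ref{sec:yes} prove the two parts of the theorem. Section~\ref{sec:cor} draws the consequences.

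\subsection{The Target Set}\label{sec:target}

After subdividing, we may assume that $C$ has at least four edges. Cut it into three arcs $C_1,C_2,C_3$, any two of which share exactly one vertex, so that some vertex lies in the interior of $C_3$. Place the vertices of $X$ at distinct rational points of the curve $(t,t^2,\dots,t^5)$, $0\le t\le1$, with that vertex at the origin. Any six points of the curve are affinely independent, so this embeds $X$ linearly in $[0,1]^5$.

Let $Q\subseteq[0,1]^7$ be the set of points $(x_1,x_2,u)$ with $u\in X$ such that, for $i=1,2$,
\begin{equation}\label{eq:Q}
x_i>\tfrac13\ \Longrightarrow\ u\in C_i,\qquad\qquad x_i<\tfrac13\ \Longrightarrow\ u\in C_3 .
\end{equation}
This is a compact rational polyhedron, so distances from rational points to $Q$ are computable.

\begin{lemma}\label{lem:top}
One can compute a rational $r\in(0,\frac1{10})$ with the following property. Suppose $x:[0,1]^2\to[0,1]^7$ is continuous and $\dist(x(\tau),Q)\le r$ for all $\tau$. Suppose also that, for $i=1,2$, we have $x_i(\tau)\le\frac15$ when $\tau_i=0$ and $x_i(\tau)\ge\frac12$ when $\tau_i=1$. Then $C$ is null-homotopic.
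\end{lemma}
\begin{proof}
For a vertex $v$, let $X_{-v}$ be the union of the simplices that do not contain $v$. These compact sets have no common point, so $\min_{u\in[0,1]^5}\max_v\dist(u,X_{-v})>0$. This minimum can be computed by solving finitely many linear programs. Choose $r<\frac1{10}$ below it.

For $u\in[0,1]^5$, let $R(u)$ be the average of the vertices $v$ with weights $(\dist(u,X_{-v})-r)^+$. The weights are not all zero, so $R$ is continuous. Suppose $u$ is within $r$ of a point $u'\in X$. If $v$ is not a vertex of the smallest simplex containing $u'$, then $u'\in X_{-v}$ and $v$ has weight zero. Hence $R(u)$ lies in that simplex. It follows that $R$ maps the $r$-neighborhood of each subcomplex of $X$ into that subcomplex.

Apply $R$ to the last five coordinates of $x(\tau)$. This gives a continuous map from the square to $X$. Since $\frac15+r<\frac13<\frac12-r$, condition~\eqref{eq:Q} shows that it sends the right edge into $C_1$, the top edge into $C_2$, and the left and bottom edges into $C_3$. Each of these three paths joins the endpoints of its arc within the arc. The boundary of the square is therefore homotopic to one traversal of $C$, and the square contracts it. \qed
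\end{proof}

\subsection{The Electorate}\label{sec:electorate}

\paragraph{\textbf{Constants.}}
For $k=8$, put $k_0=7$ and $a=0.62$. For $k=180$, put $k_0=96$ and $a=0.661$. In both cases $k_0/k>\frac12$, and
\begin{equation}\label{eq:a}
a>\alpha_2,\qquad\qquad a\Bigl(\alpha+\frac{k_0}{k}\,\beta\Bigr)<\alpha\quad\text{for all }\alpha\ge\alpha_1 .
\end{equation}
It suffices to check the second inequality at $\alpha_1$, where the left side is $0.5882\ldots$ or $0.5098\ldots$, respectively.

We also fix integer vectors $\ell_1,\dots,\ell_k\in\mathbb{R}^7$ such that
\begin{equation}\label{eq:span}
\text{for every }E\in\mathbb{R}^7,\text{ every set of more than }k_0\text{ types contains a type }t\text{ with }\ell_t\cdot E\le-\|E\| .
\end{equation}
For $k=8$, take $7$ times each unit vector, together with $-7(1,\dots,1)$. If $\|E\|=1$, then either some coordinate of $E$ is at most $-\frac17$ or the coordinates sum to at least $\frac17$, which gives~\eqref{eq:span}. For $k=180$, take a large multiple of the vectors $\pm(1,j,\dots,j^6)$ for $j=1,\dots,90$. Any $97$ of them include seven opposite pairs, and any seven pairs span $\mathbb{R}^7$, which again gives~\eqref{eq:span}.

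Put $L=\max_t|\ell_t|$, $d=r/8$, and $N=\lceil4L/d\rceil$. Let $\net$ be the set of points $c$ of the grid $\{0,\frac1N,\dots,1\}^7$ with $\dist(c,Q)\ge4d$.

\paragraph{\textbf{States and Signals.}}
The set of \emph{dials} is $\dials=\{1,2,*\}\cup\net$. The signals are the dials, one further signal $o$, and one \emph{identifier} for each state in the last four rows of Table~\ref{tab:states}. Such a state \emph{watches} a set $Y$ of signals: it emits its own identifier with probability $0.99$ and a uniformly random element of $Y$ with probability $0.01$. The prior is uniform. The acceptance probability in a state other than a top state is called the \emph{reading} of that state.

\begin{table}[h]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}c@{\qquad}c}
\hline
State & Signal distribution & $f$ & Reading\\
\hline
top state $T_s$, $s\in\dials$ & $\delta_s$ & $1$ & \\
meter $M_s$, $s\in\dials$ & $a\delta_s+(1-a)\delta_o$ & $0$ & $z_s$\\
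channel $U_j$, $j=1,\dots,5$ & watches $\{1,2\}$ & $0$ & $u_j$\\
alarm $B_s$, $s\in\dials\setminus\{*\}$ & watches $\{s\}$ & $0$ & $b_s$\\
global alarm $B_*$ & watches $S$ & $0$ & $b_*$\\
guard $B_o$ & watches $o$ and the identifiers of $U_1,\dots,U_5$ & $0$ & $b_o$\\
\hline
\end{tabular}
\caption{The world states.}\label{tab:states}
\end{table}

\paragraph{\textbf{Stakes.}}
Type $0$ has stake $1$ in the top states and $-1$ elsewhere, which gives the stated $f$. Let $\mathbf e=(1,0,\dots,0)\in\mathbb{R}^7$ and $A=L+2$. Define the following linear functions of the readings:
\begin{align}
x&=\Bigl(\frac{2z_1+b_1}{3},\ \frac{2z_2+b_2}{3},\ u_1,\dots,u_5\Bigr),\notag\\
E&=x-\sum_{c\in\net}z_c\,c+2\Bigl(z_*-\sum_{c\in\net}z_c\Bigr)\mathbf e,\notag\\
\Gamma_t&=(A+1+d)\,z_*-A\,b_*+\sum_{c\in\net}(3z_c-4b_c)+\ell_t\cdot E-G\,b_o .\label{eq:gamma}
\end{align}
Here $G$ is one plus the maximum, over $t$, of the sum of the absolute values of the other coefficients of $\Gamma_t$. Let $\Lambda$ be one plus the maximum, over $t$, of the sum of the absolute values of all coefficients of $\Gamma_t$. Put $\zeta=d/(16\Lambda)$ and $W=4\Lambda/\zeta$.

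Each minority type $t$ has stake $-W$ in every top state. Its stakes in the other states may be \emph{any} vector within $\ell_1$ distance $d/8$ of the coefficient vector of $\Gamma_t$. We choose one with nonzero rational entries.

Intuitively, the minority turns a dial by impersonating the majority upon receiving that signal. Dials $1$ and $2$ sweep out the square. Turning a dial $c\in\net$ is a bet that $x$ is close to the forbidden point $c$, and the terms $\ell_t\cdot E$ make a wrong bet costly for somebody. The alarms $B_c$ permit only one bet. The global alarm charges a fee for lying, which only a broad coalition can recover through dial $*$. The guard keeps the minority from moving the five channels separately.

\subsection{Negative Result When the Loop Is Not Contractible}\label{sec:no}

Compute $n_0$ with $\exp(-2(a-\alpha_2)^2n_0)\le\zeta/2$, and choose a positive rational $\epsilon_0$ such that
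\begin{equation}\label{eq:eps}
\epsilon_0\,(\Lambda+|\dials|W)\le\frac d{16}\qquad\text{and}\qquad\epsilon_0<\frac{a^{n_0}}2 .
\end{equation}
In particular $\epsilon_0\le\zeta\le\frac15$. Suppose an $\epsilon_0$-solution exists for some $n$ and some $\alpha\le\alpha_2$, with majority strategy $\sigma_0$. We show that $C$ is null-homotopic.

First, $n\ge n_0$. Indeed, in state $M_1$ all voters receive signal $1$ with probability $a^n$. They then behave as in $T_1$, where acceptance has probability at least $\frac12$. So $a^n/2\le\epsilon_0$.

\begin{lemma}\label{lem:meter}
Let $s$ be a dial. If every minority voter plays $\sigma_0(s)$ upon receiving $s$, and the majority follows $\sigma_0$, then $z_s\ge1-\zeta$.
\end{lemma}
\begin{proof}
Consider any list of $n$ report distributions, at least $\lfloor\alpha n\rfloor$ of which equal $\sigma_0(s)$. We claim that independent reports from this list lead to rejection with probability at most $\zeta/2$. Otherwise, assign $\lfloor\alpha n\rfloor$ copies of $\sigma_0(s)$ to the majority, and let the minority play the remaining distributions regardless of their signals. In state $T_s$ the reports then follow the list, up to order. Each minority voter gains at least $W\zeta/2-|\dials|W\epsilon_0$ in the top states and loses at most $\Lambda$ in the other states. The net gain is at least $\Lambda-d/16>\epsilon_0$, contradicting equilibrium.

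In state $M_s$, every voter who receives $s$ plays $\sigma_0(s)$. The number of these voters has distribution $\mathrm{Bin}(n,a)$. By Hoeffding's inequality it is at least $\alpha n$, except with probability $\zeta/2$. Conditioning on the signals and applying the claim gives $z_s\ge1-\zeta$. \qed
\end{proof}

For $\tau\in[0,1]^2$ and $c\in\net$, consider the following deviation of the entire minority.
\begin{itemize}
\item On signal $i\in\{1,2\}$, play $\sigma_0(i)$ with probability $\tau_i$, and follow the equilibrium otherwise.
\item On signal $s\in\{*,c\}$, play $\sigma_0(s)$.
\item On every other signal, follow the equilibrium.
\end{itemize}
The states $M_1,M_2,B_1,B_2,U_1,\dots,U_5$ never emit $*$ or an element of $\net$. So the vector $x$ depends only on $\tau$, and we write it as $x(\tau)$. Its coordinates are polynomials in $\tau$, whatever the mechanism is.

If $\tau_i=0$, play in $M_i$ and $B_i$ is unchanged, so $x_i(\tau)\le\epsilon_0\le\frac15$. If $\tau_i=1$, Lemma~\ref{lem:meter} gives $x_i(\tau)\ge\frac23(1-\zeta)\ge\frac12$. By Lemma~\ref{lem:top}, it remains to prove the following.

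\begin{lemma}
For every $\tau$, we have $\dist(x(\tau),Q)\le r$.
\end{lemma}
\begin{proof}
Suppose not, and take a grid point $c$ with $\|x(\tau)-c\|\le1/N$. Then $\dist(c,Q)\ge r-1/N\ge4d$, so $c\in\net$. Consider the deviation with parameters $\tau$ and $c$.

Lemma~\ref{lem:meter} gives $z_*,z_c\ge1-\zeta$. Play is unchanged in $B_o$, and in $M_{c'}$ and $B_{c'}$ for $c'\in\net\setminus\{c\}$, so the readings of these states are at most $\epsilon_0\le\zeta$. Replacing $z_*,z_c$ by $1$ and these other readings by $0$ changes $\Gamma_t$ by at most $\Lambda\zeta=d/16$. Replacing $b_*,b_c$ by $1$ can only lower it. After these replacements $E=x(\tau)-c$, and so
\[
\Gamma_t\ \ge\ d+\ell_t\cdot(x(\tau)-c)-\frac d{16}\ \ge\ d-\frac LN-\frac d{16}\ \ge\ \frac{11d}{16}.
\]
To obtain the actual gain, we subtract at most $d/8$ for the perturbation of the stakes, at most $\Lambda\epsilon_0$ for the equilibrium readings, and at most $|\dials|W\epsilon_0$ for the top states. By~\eqref{eq:eps}, every minority voter gains at least $d/2>\epsilon_0$, a contradiction. \qed
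\end{proof}

This proves the second part of Theorem~\ref{thm:main}. Scaling the stakes by a positive integer to obtain integer utilities only increases the gains found above.

\subsection{Our Mechanism When the Loop Is Contractible}\label{sec:yes}

Now suppose that $C$ is null-homotopic, and fix $\alpha\ge\alpha_1$.

Consider the triangle of probability vectors $\pi\in\mathbb{R}^3$. Map its boundary once around $C$, sending the side $\{\pi_i=0\}$ onto $C_i$. Do this so that an interval around $(\frac12,\frac12,0)$ is sent to the origin. Since $C$ is null-homotopic, the map extends to a continuous map $H$ from the triangle to $X$.

By~\eqref{eq:a}, we can choose $\kappa\in(k_0/k,1)$ and $h>0$ with
\begin{equation}\label{eq:h}
\alpha-2h>\max\bigl\{\tfrac12,\ a(\alpha+\kappa\beta)+h\bigr\}.
\end{equation}
For $\xi\in\mathbb{R}^2$, let $\pi(\xi)$ be the probability vector proportional to
\[
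\bigl((\kappa-\xi_1)^+,\ (\kappa-\xi_2)^+,\ (\xi_1+\xi_2-\kappa-\tfrac12)^+\bigr).
\]
The three entries sum to at least $\kappa-\frac12>0$. Hence $F(\xi)=H(\pi(\xi))$ is a continuous map from $\mathbb{R}^2$ to $X$. It vanishes near $\xi=0$, and
\begin{equation}\label{eq:F}
\xi_i\ge\kappa\ \Longrightarrow\ F(\xi)\in C_i\quad(i=1,2),\qquad\qquad \xi_1+\xi_2\le\kappa+\tfrac12\ \Longrightarrow\ F(\xi)\in C_3 .
\end{equation}
Choose a positive $\eta\le\min\{h,\kappa-\frac12\}$ such that $\|F(\xi')-F(\xi)\|\le d$ whenever $\xi\in[0,2]^2$ and $\|\xi'-\xi\|\le200\eta$. One more constant $\eta_*>0$ is chosen below.

\begin{framed}
\noindent\textbf{Our Mechanism.} Use the counting mechanism with the following rule $g(y)$.
\begin{enumerate}
\item \textbf{Channels.} If the identifier of $U_j$ has share greater than $\frac12$ in $y$, accept with probability $F_j(\hat\xi)$, where $\hat\xi_i=(200y_i-\alpha)/\beta$ for $i=1,2$.
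\item \textbf{Alarms and Guard.} If the identifier of $B_s$, $s\in\dials\cup\{o\}$, has share greater than $\frac12$ in $y$, accept with a probability that is a continuous function of $\ex(y)$. This function vanishes near $0$ and equals $1$ from $\beta\eta/(100|S|)$ on. For $B_*$, use $\eta_*$ in place of $\eta$.
\item \textbf{Meters and Top States.} Otherwise, accept with probability $\max_{s\in\dials}\varphi(y_s)$. Here $\varphi$ is continuous, equals $0$ up to $\alpha-2h$, and equals $1$ from $\alpha-h$ on.
\end{enumerate}
\end{framed}

The minority cannot change which of these cases applies. In a state with an identifier, that identifier has share at least $0.99\alpha>\frac12$ in $y^\omega$. In a meter or top state, every identifier has share at most $\beta<\frac12$. In particular, $g$ is continuous near all the vectors~\eqref{eq:mean}.

In $T_s$ we have $y^\omega_s\ge\alpha$, so the mechanism accepts with probability $1-e^{-\Omega(n)}$ under every deviation of the minority. In $M_s$, every dial other than $s$ has share at most $\beta<\alpha-2h$, so $g(y^\omega)=\varphi(y^\omega_s)$.

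For every state, $g$ equals $f(\omega)$ on a neighborhood of $\alpha P_\omega$. Truthful reporting therefore has error $e^{-\Omega(n)}$. For $\omega\ne B_*$, these neighborhoods do not depend on $\eta_*$. We choose $\eta_*$ so that each of them contains the $\ell_1$ ball of radius $2\eta_*$ around $\alpha P_\omega$.

Fix a deviation by a nonempty coalition inside the minority, with matrix $K$ and rates $\lambda_s$. In the rest of this subsection, the readings denote the limiting values $g(y^\omega)$. By~\eqref{eq:excess}, an alarm or the guard reads $1$ as soon as a signal that it watches has rate at least $\eta$, or at least $\eta_*$ in the case of $B_*$. Call the deviation \emph{guarded} if every signal watched by $B_o$ has rate less than $\eta$.

\begin{lemma}\label{lem:readings}
A guarded deviation has the following properties.
\begin{enumerate}
\item[(i)] If $z_s>0$ for a dial $s$, then $K(s,s)>\kappa$. If moreover $s\ne*$, then $b_s=1$.
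\item[(ii)] $\dist(x,Q)\le d$. Hence $\|x-c\|\ge3d$ for every $c\in\net$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In state $M_s$,
\[
y^\omega_s=a\alpha+\beta\bigl(aK(s,s)+(1-a)K(o,s)\bigr)\le a\bigl(\alpha+\beta K(s,s)\bigr)+h .
\]
If $z_s>0$, then $y^\omega_s>\alpha-2h$, and~\eqref{eq:h} gives $K(s,s)>\kappa$. Then $\lambda_s>\kappa>\eta$, so $b_s=1$ for $s\ne*$.

(ii) Put $\xi_i=K(1,i)+K(2,i)$ for $i=1,2$. If $\iota$ is the identifier of $U_j$, then~\eqref{eq:mean} gives $\hat\xi_i=\xi_i+198K(\iota,i)$ in state $U_j$. Since $\lambda_\iota<\eta$, we get $|u_j-F_j(\xi)|\le d$ for every $j$. It remains to show that $(x_1,x_2,F(\xi))\in Q$.

If $x_i>\frac13$, then $z_i>0$. By (i), $\xi_i\ge K(i,i)>\kappa$, so $F(\xi)\in C_i$ by~\eqref{eq:F}. If $x_i<\frac13$, then $b_i<1$, so $\lambda_i<\eta$. Then $\xi_1+\xi_2\le\lambda_1+\lambda_2\le1+\eta\le\kappa+\frac12$, so $F(\xi)\in C_3$. Thus~\eqref{eq:Q} holds. \qed
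\end{proof}

\begin{lemma}\label{lem:loser}
For all large $n$, if some rate exceeds $\eta_*$, then the coalition has a member whose type $t$ satisfies $\Gamma_t\le-2d$.
\end{lemma}
\begin{proof}
The hypothesis gives $b_*=1$. If the deviation is not guarded, then $b_o=1$, and $\Gamma_t\le-1$ for every $t$ by the choice of $G$. So assume that it is guarded.

Suppose first that the coalition meets at most $k_0$ types. Then every rate is at most $k_0/k+O(1/n)<\kappa$. By Lemma~\ref{lem:readings}(i), all meters read $0$. Hence $E=x$, and $\Gamma_t\le-A+L=-2$ for every $t$.

Otherwise, by~\eqref{eq:span}, some member has a type $t$ with $\ell_t\cdot E\le-\|E\|$. Let $J=\{c\in\net:z_c>0\}$. By Lemma~\ref{lem:readings}(i), $b_c=1$ for all $c\in J$. Since $A\ge2$, equation~\eqref{eq:gamma} gives
\begin{equation}\label{eq:bound}
\Gamma_t\ \le\ d+1-|J|-2(1-z_*)-3\sum_{c\in J}(1-z_c)-\|E\| .
\end{equation}
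There are three cases.
\begin{itemize}
\item If $|J|\ge2$, then $\Gamma_t\le d-1$.
\item If $J=\emptyset$, then $\|E\|\ge x_1+2z_*\ge2z_*$, and again $\Gamma_t\le d-1$.
\item If $J=\{c\}$, then $E=(x-c)+(1-z_c)(c+2\mathbf e)-2(1-z_*)\mathbf e$. Therefore
\[
\|E\|\ge\|x-c\|-3(1-z_c)-2(1-z_*).
\]
With~\eqref{eq:bound} and Lemma~\ref{lem:readings}(ii), this gives $\Gamma_t\le d-\|x-c\|\le-2d$.
\end{itemize}
Since $d-1\le-2d$, the lemma follows. \qed
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. If some rate exceeds $\eta_*$, the member given by Lemma~\ref{lem:loser} gains at most $-2d+d/8+o(1)$, uniformly over deviations. For large $n$ this member strictly loses.

If no rate exceeds $\eta_*$, then $|y^\omega-\alpha P_\omega|\le\eta_*$ in every state. By the choice of $\eta_*$, the acceptance probability changes by $e^{-\Omega(n)}$ in every state except $B_*$. In $B_*$ it can fall by at most $e^{-\Omega(n)}$, and a rise hurts every minority type. So no member gains more than $e^{-\Omega(n)}$.

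Lemma~\ref{lem:majority} gives the same bound for coalitions that contain a majority voter. Truthful reporting is therefore an $e^{-\Omega(n)}$-solution. \qed

\begin{remark}
Every deviation used in Section~\ref{sec:no} gives all of its members more than $\epsilon_0$. Theorem~\ref{thm:main} thus also holds if a coalition deviates only when each member gains more than $\epsilon$.
\end{remark}

\subsection{Consequences}\label{sec:cor}

Define the \emph{threshold} of an electorate as the infimum of the numbers $\theta\in[\frac12,1]$ such that the informed majority decision is attainable at every $\alpha\in(\theta,1)$. All electorates below have rational data.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(i)] For electorates with nine types, attainability at $\alpha=0.6$ is undecidable. The electorates for which it fails are not even recursively enumerable.
\item[(ii)] No algorithm approximates the threshold of every electorate with $181$ types to within $0.07$.
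\item[(iii)] There is no computable function $n(\mathcal E,\epsilon)$ such that, for every rational $\epsilon>0$, every nine-type electorate $\mathcal E$ with attainability at $0.6$ has an $\epsilon$-solution at $0.6$ with at most $n(\mathcal E,\epsilon)$ voters.
\end{enumerate}
\end{corollary}
\begin{proof}
Positive loop instances can be enumerated by searching for a combinatorial null-homotopy. The other instances therefore cannot be enumerated, and (i) follows from Theorem~\ref{thm:main}. For (ii), the threshold is at most $0.51$ for positive instances and at least $0.66$ for the others.

For (iii), we show that the existence of an $\epsilon$-solution with a given number of voters is decidable. Given such a solution, ask voters for their types and signals and play the equilibrium strategies on their behalf. The new mechanism is anonymous, and each of its deviations is available in the old one. So truthful reporting in it is again an $\epsilon$-solution. A mechanism of this form is described by finitely many real numbers, as is a deviation, and utilities are polynomials in these numbers. Existence is thus a sentence about the real field, which is decidable by Tarski's theorem~\cite{Tar}. If $n(\mathcal E,\epsilon)$ were computable, testing every number of voters up to $n(\mathcal E,\epsilon_0)$ would decide whether a loop instance is positive. \qed
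\end{proof}

\section{Comparing the Two Results}

\textbf{One Veto or Several.} With a single minority type, each lie imposes one linear inequality on the acceptance probabilities. The stable rules form a convex set, and duality describes when that set is empty. With several minority types, the mechanism only has to turn one necessary participant against each lie, and it may choose a different participant for different lies. The safe acceptance probabilities then form a nonconvex set. A coalition can vary its lie continuously, so the mechanism must move within this set without jumping, and the topology of the set becomes an obstruction.

\textbf{The Role of Crowd Size.} For a fixed number of voters, existence of a solution is decidable. In Section~\ref{sec:no}, a solution with $n$ voters contracts the loop by means of polynomials of degree at most $n$. A loop that has only very complicated contractions therefore needs a very large crowd. Here more voters do more than reduce statistical noise, since they also let the mechanism respond to lies in finer detail.

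\section{Conclusion and Future Work}

We asked when the informed majority decision between two alternatives can be reached in strong equilibrium if there are many world states. For two types with full-support signals, a minimax formula gives the threshold. For nine types the question is undecidable, so any effective characterization must restrict the preferences or the information.

Three questions remain open. First, our construction uses signals that are impossible in some states, and we do not know whether undecidability persists under full support. Second, we do not know the least number of types for which the problem is undecidable. Third, our negative results concern symmetric equilibria, as do those of~\cite{DTW}. It would be interesting to learn how much more can be attained when majority voters may take distinct, prearranged roles.

\begin{thebibliography}{99}
\bibitem{AB} Austen-Smith, D., Banks, J.S.: Information aggregation, rationality, and the Condorcet jury theorem. American Political Science Review 90(1), 34--45 (1996)
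\bibitem{BBS} Barelli, P., Bhattacharya, S., Siga, L.: Full information equivalence in large elections. Econometrica 90(5), 2161--2185 (2022)
\bibitem{Bha} Bhattacharya, S.: Preference monotonicity and information aggregation in elections. Econometrica 81(3), 1229--1247 (2013)
\bibitem{Boo} Boone, W.W.: The word problem. Annals of Mathematics 70(2), 207--265 (1959)
\bibitem{Chi} Chichilnisky, G.: Social choice and the topology of spaces of preferences. Advances in Mathematics 37(2), 165--176 (1980)
\bibitem{CS} Conitzer, V., Sandholm, T.: Complexity of mechanism design. In: UAI (2002)
\bibitem{DTW} Deng, X., Tao, B., Wang, Y.: Aggregation of antagonistic contingent preferences: When is it possible? arXiv:2410.08127 (2024)
\bibitem{FP} Feddersen, T., Pesendorfer, W.: Voting behavior and information aggregation in elections with private information. Econometrica 65(5), 1029--1058 (1997)
\bibitem{GK} Gafni, E., Koutsoupias, E.: Three-processor tasks are undecidable. SIAM Journal on Computing 28(3), 970--983 (1999)
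\bibitem{Han23} Han, Q., Schoenebeck, G., Tao, B., Xia, L.: The wisdom of strategic voting. In: ACM EC (2023)
\bibitem{Han25} Han, Q., Schoenebeck, G., Tao, B., Xia, L.: Aggregating information and preferences with bounded-size deviations. arXiv:2505.10388 (2025)
\bibitem{HR} Herlihy, M., Rajsbaum, S.: The decidability of distributed decision tasks. In: STOC (1997)
\bibitem{Nov} Novikov, P.S.: On the algorithmic unsolvability of the word problem in group theory. Trudy Mat. Inst. Steklov 44 (1955)
\bibitem{PJ} Pydi, M.S., Jog, V.: The many faces of adversarial risk. arXiv:2201.08956 (2022)
\bibitem{ST} Schoenebeck, G., Tao, B.: Wisdom of the crowd voting: Truthful aggregation of voter information and preferences. In: NeurIPS (2021)
\bibitem{Sion} Sion, M.: On general minimax theorems. Pacific Journal of Mathematics 8(1), 171--176 (1958)
\bibitem{Tar} Tarski, A.: A Decision Method for Elementary Algebra and Geometry. University of California Press (1951)
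\bibitem{Wei} Weinberger, S.: On the topological social choice model. Journal of Economic Theory 115(2), 377--384 (2004)
\end{thebibliography}

\end{document}
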